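\documentclass[aps,prb,amsfonts,amssymb,onecolumn]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Freezing of the zero mode in two-dimensional random hopping lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bipartite lattice with random hopping and one excess site has a state at $E=0$, whose fractal dimensions $D_q$ have so far been estimated numerically or by the renormalization group. We obtain rigorous results for independent hoppings. For rectangular graphene samples with zigzag edges the zero mode is found exactly. It occupies a single edge chain, and $D_q=0$ for all $q>0$ at any non-zero disorder. For square and honeycomb samples of any shape with a unique zero mode, in all three chiral classes, we prove an explicit upper bound on $D_q$ for every $q>0$ and every disorder strength. The bound vanishes for $q\ge1$ at a finite disorder. On the square lattice with log-normal hopping of logarithmic variance $\sigma^2>2\pi$, the inverse participation ratio stays bounded away from zero as the sample grows.
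\end{abstract}

\maketitle

\section{Introduction}

Zero energy states appear on every bipartite lattice whose two sublattices have unequal numbers of sites \cite{ITA,BRF}. They survive off-diagonal disorder of any strength, since random hopping preserves the chiral symmetry. In two dimensions ($2D$) the band centre of a chiral system escapes weak localization \cite{Gade}, although vortices can drive it to an insulator \cite{KOPM}. Graphene with random bonds is the best known example, and the zero mode is the most direct probe of its band centre.

Kleftogiannis and Evangelou \cite{KE} computed the correlation dimension $D_2$ of this state for independent hoppings $t$, with $\ln t$ uniform in a box of width $W$. In their data $D_2$ falls gradually with $W$, from $1$ for graphene with zigzag edges and from $2$ for the square lattice, and approaches zero at strong disorder. They proposed the full spectrum $D_q$ and the other chiral classes as further problems.

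Exact results exist when the disorder is a pure random vector potential. The zero mode is then the exponential of a Gaussian free field \cite{LFSG}. Its spectrum is known and freezes at strong disorder \cite{CMW}, and the freezing of such fields has been proved \cite{AZ}. Independent hoppings also contain a random mass \cite{HWK}, which destroys this solution. Renormalization group arguments then predict a slow flow to the frozen regime from any initial disorder \cite{MDH,MRF,YF}. The flow is usually too slow to be seen in simulations, which give non-universal exponents \cite{KGM}. We know of no proof for a $2D$ sample with independent hoppings that $D_2$ vanishes at any finite disorder, or even that $D_2<2$.

Our purpose is to prove these statements. For the graphene samples of Ref.~\cite{KE} we solve the problem completely. The dimension $D_2$ jumps from $1$ to $0$ at $W=0$, so the intermediate values found there are finite size effects. For the square lattice, and for general samples, we show that no $D_q$ with $q>0$ can exceed the corresponding dimension of a random vector potential model of explicit strength. This gives $D_2<2$ at weak disorder and freezing at strong disorder. The proof uses no replicas, continuum limit or expansion in the disorder.

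\section{The chiral Hamiltonian and its fractal dimensions}

A sample is a finite connected subgraph of the square or the honeycomb lattice, with unit bond length and diameter at most $L$. Its sublattices are $A$ and $B$, and
\begin{equation}
H=-\sum_{e=(a,b)}\left(t_e\,c_b^\dagger c_a+{\rm h.c.}\right),\qquad t_e=\omega_e\,e^{\xi_e},
\end{equation}
where the sum is over bonds, with $a\in A$ and $b\in B$. The $\xi_e$ are independent and have one of two laws:
\begin{itemize}
\item \emph{log-box disorder}: $\xi_e$ is uniform in $[-W/2,W/2]$;
\item \emph{log-normal disorder}: $\xi_e$ is Gaussian with mean zero and variance $\sigma^2$.
\end{itemize}
The $\omega_e$ are arbitrary non-zero real, complex or quaternion numbers, corresponding to the classes BDI, AIII and CII. They can describe flux, strain or dimerization. They may also be random and independent of $\xi$, in which case we condition on them. The model of Ref.~\cite{KE} is the log-box model with $\omega_e=1$.

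A zero mode on $A$ solves
\begin{equation}
\sum_{a}t_{ab}\,\psi(a)=0\qquad\text{for all }b\in B. \label{zero}
\end{equation}
We assume that for almost every $\xi$ the solution is unique up to a scalar factor, and we normalize it. This holds if $N_A=N_B+1$ and the sample with one $A$ site removed has a dimer covering, because a maximal minor of (\ref{zero}) is then a non-zero polynomial in the $e^{\xi_e}$. (For quaternions use their $2\times2$ complex representation.) Square samples of odd side are an example, with a corner as the removed site.

The moments, the R\'enyi entropies and the typical dimensions are
\begin{equation}
P_q=\sum_x|\psi(x)|^{2q},\qquad R_q=\frac{\ln P_q}{1-q},\qquad D_q=\limsup_{L\to\infty}\frac{\langle R_q\rangle}{\ln L},
\end{equation}
where $\langle\cdot\rangle$ is the disorder average and $R_1$ is the Shannon entropy. The inverse participation ratio (IPR) is $P_2$. Since $R_q$ is non-negative and non-increasing in $q$,
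\begin{equation}
e^{\langle\ln P_2\rangle}\ge\langle P_q\rangle^{-1/(1-q)},\qquad 0<q<1. \label{ipr}
\end{equation}
For $q>1$, Jensen's inequality shows that the dimension obtained from the mean $\langle P_q\rangle$ is at most $D_q$. Our bounds on $D_2$ therefore cover both definitions used in Ref.~\cite{KE}.

Below, $C$ and $c$ are positive constants which may change from line to line. They depend on the disorder strength and on fixed exponents, but not on $L$, the sample or the $\omega_e$. We take $L$ large and write $z_+=\max(z,0)$.

\section{The exact zero mode for graphene with zigzag edges}

The honeycomb samples of Ref.~\cite{KE} consist of an odd number $N_c$ of zigzag chains, each with $2n+1$ sites. We label the sites $(i,j)$, with $1\le i\le 2n+1$ and $1\le j\le N_c$. Consecutive sites of a chain are joined, and $(i,j)$ is joined to $(i,j+1)$ when $i+j$ is even. The other choice of parity gives the mirror image. The majority sublattice $A$ has $i+j$ even.

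\medskip
\noindent\textbf{Theorem 1.} \emph{For any positive hoppings the zero mode is unique and vanishes outside the last chain. On that chain}
\begin{equation}
\psi(2k+1,N_c)\propto(-1)^k\prod_{i=1}^k\frac{t_{2i-1}}{t_{2i}},\qquad 0\le k\le n, \label{edge}
\end{equation}
\emph{where $t_1,\dots,t_{2n}$ are its hoppings. For $\omega_e=1$ and either kind of disorder, of any non-zero strength, $\langle P_q\rangle$ is bounded uniformly in the size for every $q>0$. Hence $D_q=0$ for all $q>0$.}
\medskip

\noindent\emph{Proof.} Let $j$ be odd, and suppose that $j=1$ or that $\psi$ vanishes on chain $j-1$. The equations (\ref{zero}) on chain $j$ are then those of an isolated chain. They give $\psi(2k+1,j)=\psi(1,j)(-1)^k\alpha_k$, where $\alpha_k>0$ is the product in (\ref{edge}) for that chain.

If $j<N_c$, let $t'_i$ be the hoppings of chain $j+1$, let $\alpha'_k$ be their products, and let $\tau_k$ be the bonds between the two chains. The equations on chain $j+1$ read
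\begin{equation}
t'_{2k}\psi(2k,j+1)+t'_{2k+1}\psi(2k+2,j+1)+\tau_k\psi(2k+1,j)=0,\qquad 0\le k\le n, \label{next}
\end{equation}
with terms outside the sample omitted. Multiply by $(-1)^k\alpha'_k$ and sum over $k$. The amplitudes on chain $j+1$ cancel, because $\alpha'_kt'_{2k}=\alpha'_{k-1}t'_{2k-1}$. What remains is
\begin{equation}
\psi(1,j)\sum_k\tau_k\alpha_k\alpha'_k=0 .
\end{equation}
Every term of the sum is positive, so $\psi$ vanishes on chain $j$. By (\ref{next}) it then vanishes on chain $j+1$. Induction leaves only the last chain, where (\ref{edge}) holds. The kernel on $A$ is thus one-dimensional, and since $N_A=N_B+1$ there is no zero mode on $B$.

The weights on the last chain are proportional to $e^{X_k}$, where $X_k=2\sum_{i\le k}(\xi_{2i-1}-\xi_{2i})$ is a symmetric random walk with $X_0=0$. The normalized weight of site $k$ is at most $\exp(X_k-\max_iX_i)$. The difference $\max_iX_i-X_k$ is the larger of two independent variables, one from $i\le k$ and one from $i\ge k$. They are distributed as $Y_k$ and $Y_{n-k}$, where $Y_k=\max_{i\le k}X_i$. Bounding the larger from below by their mean gives
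\begin{equation}
\langle P_q\rangle\le\sum_{k=0}^ny_ky_{n-k},\qquad y_k=\langle e^{-qY_k/2}\rangle .
\end{equation}
Spitzer's identity \cite{Spitzer} states that $\sum_{k\ge0}y_kz^k=\exp\sum_{k\ge1}k^{-1}z^k\langle e^{-q(X_k)_+/2}\rangle$ for $|z|<1$. By symmetry $2\langle e^{-q(X_k)_+/2}\rangle=1+\langle e^{-q|X_k|/2}\rangle$, so
\begin{equation}
\Big(\sum_ky_kz^k\Big)^2=\frac1{1-z}\exp\sum_{k\ge1}\frac{z^k}{k}\langle e^{-q|X_k|/2}\rangle .
\end{equation}
The exponential has non-negative Taylor coefficients. Comparing the coefficients of $z^n$, we obtain
\begin{equation}
\langle P_q\rangle\le\exp\sum_{k\ge1}\frac1k\langle e^{-q|X_k|/2}\rangle .
\end{equation}
For both laws the density of $X_k$ is $O(k^{-1/2})$, so the series converges. This gives $D_q=0$ for $q<1$, and monotonicity in $q$ gives the rest. $\square$

\medskip
The single chain edge state of the clean flake is known \cite{TB}, and so is the strong concentration of the zero mode of a random chain \cite{BF}. Theorem 1 shows that the disordered $2D$ flake reduces to that chain exactly.

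It also explains the numerical slopes. For log-box disorder the variance of $X_n$ is $2W^2n/3$. Let $n\to\infty$ with $g=W^2n$ fixed. By Donsker's theorem $nP_2$ converges in law to $\int_0^1e^{2\beta}/(\int_0^1e^{\beta})^2$, where $\beta$ is a Brownian motion of variance $2g/3$ per unit time. At weak disorder the apparent dimension is therefore a crossover function of $W^2n$. The lengths $n\le16$ quoted in Ref.~\cite{KE} for $W=1$ probe this crossover.

\section{The square lattice and samples of arbitrary shape}

\subsection{The bound on the spectrum}

The square lattice has no such reduction. We describe its disorder, and that of a general honeycomb sample, by the number
\begin{equation}
q_c=\begin{cases}\sqrt{2\pi}/\sigma&\text{log-normal, square lattice},\\ (2\pi/\sqrt3)^{1/2}/\sigma&\text{log-normal, honeycomb lattice},\\ 150/W&\text{log-box, either lattice}.\end{cases}
\end{equation}

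\noindent\textbf{Theorem 2.} \emph{For every sequence of samples as in Sec.~II, every disorder strength and every $q>0$,}
\begin{equation}
D_q\le\frac{2q}{q-1}\int_1^q\left(\frac1{s^2}-\frac1{q_c^2}\right)_+ds, \label{bound}
\end{equation}
\emph{where the right side is defined by continuity at $q=1$. In particular}
\begin{equation}
D_2\le\begin{cases}2-4/q_c^2,&q_c\ge2,\\ 4(1-1/q_c)^2,&1\le q_c\le2,\\ 0,&q_c\le1.\end{cases}
\end{equation}

\noindent\textbf{Theorem 3.} \emph{If $q_c<q<1$, then $\langle P_q\rangle\le C$ for log-normal disorder, and $\langle P_q\rangle\le(\ln L)^C$ for log-box disorder.}
\medskip

Theorem 3 says more than $D_2=0$. By (\ref{ipr}), when $q_c<1$ the typical and the mean IPR are bounded below by a constant in the log-normal case, and by a power of $1/\ln L$ in the log-box case. Moreover, the $k$th largest weight $|\psi(x)|^2$ is at most $1/k$, so the total weight outside the $k$ largest is at most $k^{q-1}P_q$. For log-normal disorder with $q_c<1$, a fixed number of sites therefore carries $99\%$ of the state on average, however large the sample.

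The only property of $\psi$ we use is its response to an imaginary gauge transformation \cite{MDH,MRF}. For a real function $f$ on the sites put $(\nabla f)_{ab}=f(b)-f(a)$. The change $\xi\to\xi+\nabla f$ sends $t_{ab}$ to $e^{f(b)}t_{ab}e^{-f(a)}$, so it multiplies the solution of (\ref{zero}) by $e^f$. For fixed $s>0$ the probability distribution $\nu(x)=|\psi(x)|^{2s}/P_s$ thus obeys
\begin{equation}
\nu_{\xi+\nabla f}(x)=\frac{e^{2sf(x)}\nu_\xi(x)}{\sum_ye^{2sf(y)}\nu_\xi(y)} . \label{cov}
\end{equation}
In particular, $\ln\nu(x)$ is concave in $f$.

The proof has three parts. We first construct gauge transformations of low probability cost. We then use them to bound the fractional moments of $\nu$. Finally we integrate over $s$.

\subsection{Gauge transformations of low cost}

We use logarithmic profiles, as in proofs of the Mermin--Wagner theorem \cite{MS}. The sharp ends of the box distribution require keeping a sparse set of bonds fixed, an idea taken from work on singular interactions \cite{ISV}.

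We divide the bonds at random into \emph{rigid} and \emph{soft} ones. Given the rigid bonds and their values, the soft variables will have density proportional to $e^{-U}$, where $U=\sum_{e\ \rm soft}V(\xi_e)$ and $V$ is convex.

For log-normal disorder all bonds are soft and $V=\xi^2/2\sigma^2$. For log-box disorder put $u=\xi/W+1/2$ and
\begin{equation}
V=\eta^2\left[u^{-2}+(1-u)^{-2}\right],\qquad \eta=\frac1{72\sqrt\pi},
\end{equation}
with $V=\infty$ outside $0<u<1$. Each bond is independently declared soft with probability $e^{-V(\xi_e)}$. The probability $p$ of being rigid, and the mean $I$ of $V''=d^2V/d\xi^2$ on a soft bond, satisfy
\begin{align}
p&\le2\int_0^\infty(1-e^{-\eta^2/u^2})\,du=2\sqrt\pi\,\eta=\frac1{36},\\
I&\le\frac{2}{(1-p)W^2}\int_0^\infty\frac{6\eta^2}{u^4}e^{-\eta^2/u^2}du=\frac{3\sqrt\pi}{\eta(1-p)W^2}<\frac{700}{W^2}.
\end{align}
Hence $32I<q_c^2$.

Call $f$ \emph{admissible} if $\nabla f=0$ on all rigid bonds. The first two derivatives of $U$ in the direction $\nabla f$ are
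\begin{equation}
S_f=\sum_{e\ \rm soft}V'(\xi_e)(\nabla f)_e,\qquad K_f=\sum_{e\ \rm soft}V''(\xi_e)(\nabla f)_e^2 .
\end{equation}

\noindent\textbf{Lemma 1.} \emph{Fix $\kappa>q_c^2$ and $\lambda>0$. There is a radius $r_*$ such that, for each site $x$ and each $r_*\le r\le L$, one can choose an admissible $f$, depending only on the set of rigid bonds, with}
\begin{gather}
0\le f\le1,\qquad f(x)=1,\qquad f(y)=0\ \text{ for }|y-x|\ge r, \label{shape}\\
K_f(\xi-h\nabla f)\le\frac{\kappa}{\ln r}\qquad\text{for }0\le h\le\frac{\lambda\ln r}{\kappa}. \label{cost}
\end{gather}
\emph{For log-normal disorder $r_*$ is a constant and these properties always hold. For log-box disorder $r_*\le(\ln L)^C$, and they hold with the following exceptions. Property (\ref{shape}) holds for all $r$ on an event $\mathcal E$ determined by $x$ and the set of rigid bonds, and $\mathcal E$ fails with probability at most $e^{-c\ln^2L}$. Given $\mathcal E$, for each $r$ property (\ref{cost}) fails with probability at most $e^{-c\ln^2L}$.}
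\medskip

\noindent\emph{Proof.} For log-normal disorder take $f(y)=\min\{1,[\ln(r/|y-x|)]_+/\ln r\}$. Comparison with an integral gives
\begin{equation}
\sum_e(\nabla f)_e^2\le\frac{\gamma\ln r+C}{\ln^2r},
\end{equation}
with $\gamma=2\pi$ on the square lattice. On the honeycomb lattice $\gamma=2\pi/\sqrt3$, since the three bonds of a cell of area $3\sqrt3/2$ contribute $3/2$ times the squared continuum gradient. Restriction to the sample only removes terms. As $V''=\sigma^{-2}$ and $q_c^2=\gamma/\sigma^2$, (\ref{cost}) holds for large $r$.

For log-box disorder put $\rho=\lceil\ln^5L\rceil$. Let $\mathcal E$ be the event that every self-avoiding path from $x$ with $k\ge\rho$ steps contains more than $k/2$ soft bonds. There are at most $4\cdot3^{k-1}$ such paths. By Chernoff's bound each fails with probability at most $[4p(1-p)]^{k/2}$. Since $36p(1-p)\le35/36<1$, the event $\mathcal E$ fails with probability at most $Ce^{-c\rho}$.

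Let $d(y)$ be the least number of soft bonds on a path from $x$ to $y$. On $\mathcal E$, the graph distance from $x$ to $y$ is less than $\max(\rho,2d(y))$. For a small fixed $\delta>0$ take $r_*=(2\rho)^{1/\delta}$, and define
\begin{equation}
\ell=\ln\frac r{2\rho}\ge(1-\delta)\ln r,\qquad f(y)=\min\left\{1,\frac1\ell\Big[\ln\frac r{2d(y)}\Big]_+\right\},
\end{equation}
with $f=1$ where $d=0$. This function is admissible and satisfies (\ref{shape}) on $\mathcal E$.

Across a bond, $d$ changes by at most one. Let $k$ be the smaller of its two values. Then $\nabla f=0$ unless $\rho\le k<r/2$, and in that range $|\nabla f|\le1/(k\ell)$. For $k\ge\rho$, the bonds whose smaller value is at most $k$ lie within graph distance $2k$ of $x$. On either lattice there are at most $16k^2$ of them. Summation by parts gives
\begin{equation}
\sum_e(\nabla f)_e^2\le\frac{32\ell+48}{\ell^2},\qquad\sum_e(\nabla f)_e^4\le\frac{C}{\rho^2\ell^3}.
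\end{equation}

Now condition on the set of rigid bonds. Except with probability $CL^2e^{-\eta^2\ln^2L}$, every soft $u_e$ is at least $1/\ln L$ away from $0$ and $1$. In that case $V''(\xi_e)\le C\ln^4L$. Apply Hoeffding's inequality to the independent variables $V''(\xi_e)$, set to zero when $u_e$ is outside this range. It gives
\begin{equation}
K_f(\xi)\le I\sum_e(\nabla f)_e^2+\frac\delta\ell ,
\end{equation}
except with a further probability $\exp(-c\rho^2\ell/\ln^8L)\le e^{-c\ln^2L}$.

The shifts in (\ref{cost}) move each $u_e$ by at most $C/\rho$, which is $o(1/\ln L)$. They stay inside the box and change each $V''(\xi_e)$ by a factor $1+o(1)$, uniformly in $e$. Thus $K_f(\xi-h\nabla f)\le(32I+\delta+o(1))/[(1-\delta)\ln r]$, which gives (\ref{cost}) when $\delta$ is small. $\square$

\subsection{The fractional moments}

Fix $s>0$, $0<m<1$, $0<\epsilon<1/2$ and $\kappa>q_c^2$, and put
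\begin{equation}
\lambda=2ms(1-2\epsilon),\qquad\theta=\frac{\lambda^2}{2\kappa},\qquad r_{j+1}=r_j^{1+\epsilon}.
\end{equation}
Choose $r_1\ge r_*$ so large that
\begin{equation}
\frac1{(2ms\epsilon)^2}\sum_{j\ge1}\frac\kappa{\ln r_j}\le\frac\epsilon2 . \label{r1}
\end{equation}
The series is geometric. We can therefore take $r_1$ to be a constant for log-normal disorder, and a power of $\ln L$ for log-box disorder. Let $j_*$ be the first index with $r_{j_*}>L$, so that $j_*=O(\ln\ln L)$.

\medskip
\noindent\textbf{Lemma 2.} \emph{With these choices,}
\begin{equation}
\Big\langle\sum_x\nu(x)^m\Big\rangle\le C\Big(r_1^2+\sum_{j<j_*}r_j^{2+2\epsilon-\theta}\Big)^{1-m}. \label{key}
\end{equation}

The idea is that weighting the disorder by $\nu(x)^m$ builds a logarithmic peak at $x$. The peak extends out to the radius within which $\nu$ has appreciable mass, and such peaks are rare. Biasing a field by the weight of one site is familiar from multiplicative chaos \cite{Kahane}. Here the rest of the wave function is unknown, and we control it by concavity.

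\medskip
\noindent\emph{Proof.} Fix $x\in A$ and write $w=\nu(x)^m$. For $j<j_*$ let $f_j$ be the function of Lemma 1 with radius $r_j$, and write $S_j$, $K_j$ for $S_{f_j}$, $K_{f_j}$. Let $\mathcal K\subset\mathcal E$ be the event that (\ref{cost}) holds for all these radii. For log-normal disorder both events are certain. Define
\begin{equation}
M_j=\sum_{|y-x|<r_j}\nu(y),\qquad\Delta_j=M_{j+1}-M_j,\qquad T=M_1+\sum_{j<j_*}\Delta_j\mathbf 1\{S_j\ge\lambda\}.
\end{equation}
Then $M_{j_*}=1$ and $0\le T\le1$.

\emph{Step 1: mean and variance of the peak.} Work on $\mathcal E$. Condition on the rigid bonds and their values, and on the component of the soft variables orthogonal to the space $\{\nabla f:f\text{ admissible}\}$. The remaining variable $\zeta$ ranges over an affine space, with density proportional to $e^{-U}$.

By (\ref{cov}), on this space $w$ is either identically zero or positive, smooth and log-concave. The first case contributes nothing. In the second, let $Q$ be the probability measure proportional to $we^{-U}d\zeta$. For $j<j_*$ consider
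\begin{equation}
\Phi(h)=\ln\int w(\zeta)\,e^{-U(\zeta+h\nabla f_j)}d\zeta=\ln\int w(\zeta-h\nabla f_j)\,e^{-U(\zeta)}d\zeta .
\end{equation}
We may differentiate under the integral, since $w\le1$ and $e^{-U}$ is either Gaussian or smooth with compact support. Equating the two expressions for $\Phi'(0)$ and using (\ref{cov}) and (\ref{shape}), we find
\begin{equation}
\langle S_j\rangle_Q=2ms\Big\langle f_j(x)-\sum_y\nu(y)f_j(y)\Big\rangle_Q\ge2ms\,(1-\langle M_j\rangle_Q). \label{mean}
\end{equation}
The first integrand in $\Phi$ is jointly log-concave in $(\zeta,h)$. Pr\'ekopa's theorem \cite{Prekopa} states that a marginal of a log-concave function is log-concave. Hence $\Phi''(0)\le0$, which reads
\begin{equation}
{\rm Var}_Q(S_j)\le\langle K_j\rangle_Q . \label{var}
\end{equation}

\emph{Step 2: the extent of the peak.} Let $J\le j_*$ be the first index with $\langle M_J\rangle_Q\ge\epsilon$. It is fixed by the conditioning. For $j<J$, (\ref{mean}) gives $\langle S_j\rangle_Q\ge\lambda+2ms\epsilon$. By (\ref{var}) and Chebyshev's inequality,
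\begin{equation}
Q(S_j<\lambda)\le(2ms\epsilon)^{-2}\langle K_j\rangle_Q .
\end{equation}
Since $M_J=M_1+\sum_{j<J}\Delta_j$ and $\Delta_j\le1$, it follows that
\begin{equation}
\epsilon\le\langle M_J\rangle_Q\le\Big\langle T+(2ms\epsilon)^{-2}\sum_{j<j_*}K_j\Big\rangle_Q . \label{step2}
\end{equation}
The index $J$ no longer appears on the right.

Multiply (\ref{step2}) by the conditional mean of $w$ and average over the conditioning. On $\mathcal K$ the term containing the $K_j$ is at most $\epsilon/2$, by (\ref{cost}) and (\ref{r1}), so it can be moved to the left side.

The complement of $\mathcal K$ occurs only for log-box disorder, with probability at most $e^{-c\ln^2L}$. We have $w\le1$, $T\le1$ and $\langle K_j^2\mathbf 1_{\mathcal E}\rangle\le CL^4$, because $|\nabla f_j|\le1$ and $V''$ has finite variance on a soft bond. By the Cauchy--Schwarz inequality this complement contributes $O(L^{-3})$. Writing $T_x=T$ on $\mathcal K$ and $T_x=0$ otherwise, we obtain
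\begin{equation}
\langle\nu(x)^m\rangle\le\frac2\epsilon\langle\nu(x)^mT_x\rangle+O(L^{-3}). \label{point}
\end{equation}

\emph{Step 3: removing the peak.} Fix the rigid bonds and their values, and put $h=\lambda\ln r_j/\kappa$. On $\mathcal K\cap\{S_j\ge\lambda\}$, Taylor's formula and (\ref{cost}) give
\begin{equation}
U(\xi-h\nabla f_j)\le U(\xi)-h\lambda+\frac{h^2\kappa}{2\ln r_j}=U(\xi)-\theta\ln r_j .
\end{equation}
The function $f_j$ is non-negative and vanishes on the annulus which defines $\Delta_j$. By (\ref{cov}), therefore, $\Delta_j(\xi)\le\Delta_j(\xi-h\nabla f_j)$. On this event we thus have
\begin{equation}
\Delta_j(\xi)\,e^{-U(\xi)}\le r_j^{-\theta}\,\Delta_j(\xi-h\nabla f_j)\,e^{-U(\xi-h\nabla f_j)} .
\end{equation}
Integrate over the soft variables, translate them by $h\nabla f_j$, and average over the rigid bonds. The result is
\begin{equation}
\langle\Delta_j\mathbf 1\{S_j\ge\lambda\}\mathbf 1_{\mathcal K}\rangle\le r_j^{-\theta}\langle\Delta_j\rangle\le r_j^{-\theta}\langle M_{j+1}\rangle .
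\end{equation}

\emph{Step 4: the sum over sites.} Each site $y$ lies within distance $r_j$ of at most $Cr_j^2$ sites $x$. Since $\nu$ is normalized, the sum of $M_j$ over $x$ is at most $Cr_j^2$. Step 3 then gives
\begin{equation}
\sum_x\langle T_x\rangle\le C\Big(r_1^2+\sum_{j<j_*}r_j^{2+2\epsilon-\theta}\Big).
\end{equation}
By H\"older's inequality, $\sum_x\nu(x)=1$ and $T_x\le1$,
\begin{equation}
\Big\langle\sum_x\nu(x)^mT_x\Big\rangle\le\Big(\sum_x\langle T_x^{1/(1-m)}\rangle\Big)^{1-m}\le\Big(\sum_x\langle T_x\rangle\Big)^{1-m}.
\end{equation}
Summing (\ref{point}) over the $O(L^2)$ sites proves (\ref{key}). $\square$

\subsection{The dimensions}

\noindent\emph{Proof of Theorem 3.} Take $s=1$ and $m=q>q_c$. As $\epsilon\to0$ and $\kappa\to q_c^2$, the exponent $\theta$ tends to $2q^2/q_c^2>2$. We can thus fix $\epsilon$ and $\kappa$ with $\theta>2+2\epsilon$. The sum in (\ref{key}) is then bounded, so $\langle P_q\rangle\le Cr_1^{2(1-q)}$. $\square$

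\medskip
\noindent\emph{Proof of Theorem 2.} Let $\Sigma(s)=-\sum_x\nu(x)\ln\nu(x)$ be the entropy of $\nu=|\psi|^{2s}/P_s$. Two applications of Jensen's inequality give
\begin{equation}
\langle\Sigma(s)\rangle\le\frac1{1-m}\ln\Big\langle\sum_x\nu(x)^m\Big\rangle .
\end{equation}
By Lemma 2, $\limsup\langle\Sigma(s)\rangle/\ln L\le(2+2\epsilon-\theta)_+$. Letting $m\to1$, $\epsilon\to0$ and $\kappa\to q_c^2$, we obtain
\begin{equation}
\limsup_{L\to\infty}\frac{\langle\Sigma(s)\rangle}{\ln L}\le2\left(1-\frac{s^2}{q_c^2}\right)_+ . \label{entropy}
\end{equation}
At $s=1$ this is the claim for $D_1$.

For other $q$, note that $\frac{d}{ds}(s^{-1}\ln P_s)=-\Sigma(s)/s^2$ and $P_1=1$. In every realization, therefore,
\begin{equation}
R_q=\frac q{q-1}\int_1^q\frac{\Sigma(s)}{s^2}\,ds .
\end{equation}
For $q$ on either side of $1$ this is an average of $\Sigma$ with positive weights. Since $0\le\Sigma(s)\le2\ln L+C$, the reverse Fatou lemma allows us to insert (\ref{entropy}), which gives (\ref{bound}). $\square$

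\medskip
The log-box proof extends to any density of $\xi$ which is continuous almost everywhere. Choose $W$ so small that the density dominates a step function with steps of width $W$ and total mass at least $1-1/2000$. With that probability a bond is uniform on a random interval of width $W$, whose centre we absorb into $\omega_e$. The remaining bonds are declared rigid. Then $p\le1/36+1/2000$, so $36p(1-p)<1$ still holds, and $I$ is unchanged. The log-box conclusions follow with $q_c=150/W$. In particular, $D_2<2$ for the zero mean model of Ref.~\cite{KE}, in which $t$ itself is uniform on a symmetric interval.

\section{Discussion-Conclusions}

We have determined the zero mode of rectangular zigzag graphene samples exactly, and we have bounded its fractal dimensions on general square and honeycomb samples. For the graphene samples every $D_q$ with $q>0$ vanishes at any disorder. For the square lattice with log-normal hopping, $D_2\le2-2\sigma^2/\pi$ when $\sigma^2\le\pi/2$, and $D_q=0$ for all $q\ge1$ when $\sigma^2\ge2\pi$. On the honeycomb lattice the corresponding threshold is $\sigma^2=2\pi/\sqrt3$. The decay $D_2\to0$ seen in Ref.~\cite{KE} is thus completed at a finite disorder.

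The right side of (\ref{bound}) is the spectrum of the random vector potential model \cite{CMW}, and $2\pi$ is its freezing point \cite{MDH}. The reason is that log-normal disorder splits into a gauge part $\nabla\phi$, where $\phi$ is a free field, and an independent remainder. Hence $\psi\propto e^\phi\chi$, where $\chi$ is the zero mode for the remainder. Our result says that $\chi$, whatever its structure, can never raise the dimensions above those of $e^\phi$ alone. This is why the bounds do not depend on the boundary, the flux, the dimerization or the chiral class. They hold equally in the critical phase, in the insulator and at the transition between them \cite{KOPM,KGM}.

Several questions remain. Theorem 2 gives upper bounds only. The prediction that generic $2D$ samples freeze at arbitrarily weak disorder \cite{MDH,MRF,YF} is not proved here, and its proof would need information on $\chi$. The log-box constant $150$ was chosen for a short proof, and it is far above the value $W\simeq5$ at which the numerical $D_2$ is already small \cite{KE}. Finally, a finite IPR does not imply exponential localization, since the few sites which carry a frozen state may lie far apart. The vanishing of $D_2$ is therefore not by itself evidence for the insulating phase of Ref.~\cite{KOPM}.

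\end{document}
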